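\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\conv}{conv}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Many Disjoint 5-Holes in Point Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $k$-hole of a planar point set is a convex $k$-gon spanned by the set with no
further point of the set inside. Scheucher proved that 17 points in general
position always determine two disjoint 5-holes, so that $8.5$ points per hole
suffice asymptotically. We show that 8 points per hole suffice: for every $t$,
any $8t+5$ points in general position determine $t$ pairwise disjoint 5-holes.
We also lower the number of points known to force three disjoint 5-holes from
27 to~26.

Both bounds come from a new partition theorem. We prove it without computer
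assistance, by following the eight points in a rotating halfplane.
\end{abstract}

\section{Introduction}

All point sets in this paper are finite subsets of the plane in \emph{general
position}, meaning that they have no collinear triple. A \emph{$k$-hole} of a
set $S$ consists of $k$ points of $S$ in convex position whose convex hull
contains no other point of~$S$. Holes are \emph{disjoint} if their convex hulls
are. Answering a question of Erd\H{o}s for $k=5$, Harborth~\cite{Harborth}
proved that 10 points force a 5-hole. Horton~\cite{Horton} showed that no
number of points forces a 7-hole. The existence of 6-holes is due to
Gerken~\cite{Gerken} and Nicol\'as~\cite{Nicolas}, and the exact threshold of
30 points to Heule and Scheucher~\cite{HS}.

Disjoint holes were studied by Hosono and Urabe~\cite{HU01,HU08} and by
B\'ar\'any and K\'arolyi~\cite{BK}. Let $h(k_1,\ldots,k_l)$ be the least number
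of points that forces pairwise disjoint holes of sizes $k_1,\ldots,k_l$. We
write $h(5;t)$ in the case of $t$ holes of size~5, and $F_5(n)$ for the largest
number of pairwise disjoint 5-holes forced by $n$ points. After the bounds
$h(5,5)\ge17$ of Hosono and Urabe~\cite{HU08} and $h(5,5)\le19$ of Bhattacharya
and Das~\cite{BD13}, Scheucher~\cite{Scheucher} used a SAT solver to prove
\begin{equation}\label{eq:17}
 h(5,5)=17.
\end{equation}
Cutting a set into strips of 17 points then gives $F_5(n)\ge 2n/17-O(1)$, which
improved the bound $\lfloor 5n/47\rfloor$ from~\cite{BD13}. To our knowledge,
$2/17$ has remained the best constant. A construction of K\'arolyi gives
$F_5(n)\le(n+1)/6$ (see~\cite{Scheucher}). Recent work on 5-holes concerns
their total number~\cite{AS,Nicolas26} and an application of interior-disjoint
5-holes~\cite{Soberon}.

\medskip
Since \eqref{eq:17} is tight, a better rate is possible only for more than two
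holes. Our main result is $h(5;t)\le 8t+5$ (Theorem~\ref{thm:main}). In
Section~\ref{sec:results} we derive it, together with new bounds for three
holes, from \eqref{eq:17} and a partition theorem. The remaining sections prove
the partition theorem. Section~\ref{sec:eight} describes the sets of eight
points without 5-holes. Section~\ref{sec:rotate} shows that a rotating
halfplane meets a 5-hole or one of two special configurations, and
Section~\ref{sec:partition} obtains a partition from either configuration.
Section~\ref{sec:final} contains some final remarks.

\section{Three and More Disjoint Holes}\label{sec:results}

\begin{theorem}\label{thm:main}
For every $t\ge2$ we have
\[
 h(5;t)\le\min\bigl\{\,8t+5,\ \lceil 17t/2\rceil\,\bigr\}.
\]
Hence $F_5(n)\ge\lfloor (n-5)/8\rfloor$ for all $n$.
\end{theorem}

Hosono and Urabe~\cite{HU01} showed that any $2m+4$ points can be divided among
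three disjoint convex regions, one containing a 4-hole and the other two
containing $m$ points each. Bhattacharya and Das~\cite{BD13} proved the
analogue for $2m+9$ points, where the first region has nine points that include
a 5-hole. Together with \eqref{eq:17}, their result already gives the bound
$\lceil17t/2\rceil$ for $t\ne3$. Thus Theorem~\ref{thm:main} is new for $t=3$
and for all $t\ge11$; see Table~\ref{tab:bounds}.

\begin{table}[htb]
\centering
\begin{tabular}{r|lllllll}
$t$ &2&3&4&11&12&20&100\\\hline
from \cite{BD13,Scheucher} &17&27&34&94&102&170&850\\
Theorem~\ref{thm:main} &17&26*&34&93*&101*&165*&805*
\end{tabular}
\caption{Upper bounds on $h(5;t)$. Stars indicate improvements.}
\label{tab:bounds}
\end{table}

We also use partitions into three parts, but the part containing the 5-hole is
smaller. A \emph{$k$-set} of $S$ is a subset of $k$ points that a line
separates from the rest of~$S$. An \emph{$(a,m)$-partition} of $S$ is a
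partition into sets $A,M,B$ with pairwise disjoint convex hulls such that
$|A|=a$, $|M|\le m$, and $M$ contains a 5-hole. A hole of a $k$-set, or of one
of the parts $A,M,B$, is also a hole of~$S$.

\begin{theorem}\label{thm:partition}
Let $S$ be a set of $n$ points.
\begin{enumerate}
\item[(a)] If $n\ge15$, then some 9-set of $S$ contains a 5-hole.
\item[(b)] If $n\ge91$, then $S$ has an $(a,m)$-partition for some
\[
 (a,m)\in\{(0,8),\ (10,6),\ (17,7),\ (26,6)\}.
\]
\end{enumerate}
\end{theorem}

Part~(a) improves the bounds $h(4,5,5)\le23$ and $h(5,5,5)\le27$
of~\cite{Scheucher}.

\begin{corollary}\label{cor:three}
We have $h(4,5,5)\le21$ and $h(5,5,5)\le26$.
\end{corollary}

\begin{proof}
Remove a 9-set that contains a 5-hole. To the remaining points apply
$h(4,5)=12$~\cite{BD11} or \eqref{eq:17}, respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Parallel strips of 17 points, with one strip of 26 points if $t$ is odd, give
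$h(5;t)\le\lceil17t/2\rceil$ for $t\ge2$. Together with $h(5)=10$, this proves
$h(5;t)\le8t+5$ for $t\le10$.

For $t\ge11$ we use induction. A set of $8t+5\ge93$ points has a partition as
in Theorem~\ref{thm:partition}(b). If $(a,m)$ is the $j$-th pair in the list,
then $a+m=8j$, and $A$ contains $j-1$ disjoint 5-holes by $h(5)=10$,
\eqref{eq:17} and Corollary~\ref{cor:three}. The set $M$ contains one more.
Since $|B|\ge8(t-j)+5$, the set $B$ contains the remaining $t-j$.
\end{proof}

\section{Eight Points without 5-Holes}\label{sec:eight}

We identify a hole with its polygon and list its vertices in cyclic order. A
set is \emph{free} if it has no 5-hole. Its \emph{extremal} points are the
vertices of its convex hull. The \emph{outer side} of an edge of a convex
polygon is the open halfplane that is bounded by the line of the edge and
misses the polygon. Points on the outer side \emph{see} the edge. The edges
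seen by a point outside the polygon form a path. If $p$ sees both edges at a
vertex, then that vertex lies inside the triangle formed by $p$ and the two
neighbouring vertices.

We use the following standard observations about a set $K$. Arguments of this
kind go back to proofs that nine points contain a convex pentagon
(see~\cite{Bonnice,BD13}).
\begin{itemize}
\item[(O1)] If $K$ is free, then no point of $K$ sees exactly one edge of a
4-hole. Otherwise, among the points that see only this edge, the one closest to
its line would complete a 5-hole.
\item[(O2)] If $x,z,z'\in K$ and two extremal points lie inside the convex
angle $zxz'$, then these five points are in convex position.
\item[(O3)] If $z,z'\in K$ and all points of $K$ on one side of the line $zz'$
are extremal, then these points form a hole together with $z$ and $z'$.
\end{itemize}
We also need that a set of at least seven points with at least five extremal
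points contains a 5-hole~\cite[Lemmas~1 and~2]{BD13}.

\subsection{Crosses and Wheels}

A free set of eight points $w_1,\ldots,w_4,v_1,\ldots,v_4$ is a \emph{cross}
if, with indices modulo~4,
\begin{itemize}
\item $W=w_1w_2w_3w_4$ is a 4-hole,
\item each $v_i$ sees both edges of $W$ at $w_i$ (and possibly a third), and
\item each $Q_i=v_iw_iw_{i+1}v_{i+1}$ is a 4-hole.
\end{itemize}
In a cross, no $w_i$ is extremal, and the line $w_iv_i$ separates
$w_{i-1},v_{i-1}$ from $w_{i+1},v_{i+1}$.

A \emph{wheel} in a free set $K$ of eight points is a convex pentagon
$z_0z_1z_2z_3z_4$, the \emph{rim}, with exactly one point $x$ of $K$ inside,
the \emph{hub}. The other two points of $K$ are the \emph{outer points} of the
wheel. The \emph{sector} $(z_i,z_{i+1})$ is the open convex angle
$z_ixz_{i+1}$. As $K$ is free, each line $xz_i$ has two rim vertices on either
side. Hence each
\[
 R_i=xz_{i-1}z_iz_{i+1}
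\]
is a 4-hole. Applying (O1) to $R_i$ and $R_{i+1}$ gives:
\begin{itemize}
\item[(O4)] An outer point in the sector $(z_i,z_{i+1})$ sees the rim edges
$z_{i-1}z_i$, $z_iz_{i+1}$ and $z_{i+1}z_{i+2}$. In particular, $z_i$ and
$z_{i+1}$ are then not extremal.
\end{itemize}

\begin{lemma}\label{lem:classify}
Every free set $K$ of eight points is a cross or contains a wheel.
\end{lemma}

\begin{proof}
The set $K$ has three or four extremal points. Let $Z$ be the convex hull of
the other points. As $K$ is free, $Z$ is not a pentagon.

Suppose that $Z$ is a triangle $z_1z_2z_3$. If it has one point $x$ inside,
then two of the four extremal points lie in the same angle $z_ixz_j$, and (O2)
gives a 5-hole. If it has two points $x,x'$ inside, choose the labels so that
the line $xx'$ meets $z_1z_2$, $x$, $x'$, $z_1z_3$ in this order. A point
outside $Z$ lies in the angle $z_1xz_2$, or lies in the angle $z_1x'z_3$, or
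sees only the edge $z_2z_3$ of the 4-hole $xx'z_3z_2$. By (O1) and (O2) there
is room for only two extremal points, a contradiction.

So $Z=z_1z_2z_3z_4$ is a quadrilateral. By (O3), each edge $zz'$ of $Z$ is seen
by at most two points, and two such points $p,p'$ form a 4-hole with $z,z'$.
Comparing angles at $z'$ shows:
\begin{itemize}
\item[$(*)$] if $p'$ sees the other edge of $Z$ at $z'$ and $p$ does not, then
the cyclic order of this 4-hole is $pzz'p'$.
\end{itemize}

\emph{Four extremal points.} By (O1), each of them sees at least two edges
of~$Z$. Hence each sees exactly the two edges at some vertex, and each edge is
seen exactly twice. If every vertex is used once, $K$ is a cross by~$(*)$.
Otherwise we may assume that two points see the edges at $z_1$ and two see the
edges at $z_3$. The first two lie in the angle $z_2z_3z_4$. The pentagon given
by (O2) is not empty and can contain only $z_1$, so we have a wheel.

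\emph{Three extremal points.} Let $x$ be the point inside $Z$. Choose the
labels so that $x$ lies in the triangles $z_1z_2z_3$ and $z_1z_2z_4$. Then
$xz_2z_3z_4$ and $xz_3z_4z_1$ are 4-holes. By (O2), each angle
$\Gamma_i=z_ixz_{i+1}$ contains at most one extremal point. By (O1), a point in
$\Gamma_2$ or $\Gamma_4$ also sees $z_3z_4$, and a point in $\Gamma_3$ also
sees $z_2z_3$ and $z_4z_1$. As $z_3z_4$ is seen at most twice, some extremal
point $p$ lies in $\Gamma_1$, and $z_3z_4$ is seen by exactly the other two.

If $p$ sees only $z_1z_2$, then $pz_2z_3z_4z_1$ is the rim of a wheel.
Otherwise, by symmetry, $p$ sees $z_2z_3$. Then $\Gamma_2\cup\Gamma_3$ contains
just one extremal point $p'$. The third one, $p''$, lies in $\Gamma_4$ and does
not see $z_2z_3$. By~$(*)$, $K$ is a cross with $W=xz_2z_3z_4$ and
$(v_1,\ldots,v_4)=(z_1,p,p',p'')$.
\end{proof}

\subsection{Two Structural Properties}

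\begin{lemma}\label{lem:partner}
Let $K$ be a free set of eight points that is not a cross. The outer points
$e,f$ of any wheel in $K$ lie in different sectors. If they lie in adjacent
sectors, say $e$ in $(z_1,z_2)$ and $f$ in $(z_2,z_3)$, then $xz_1efz_3$ is the
rim of a wheel with hub~$z_2$.
\end{lemma}

We call this second wheel the \emph{partner} of the first.

\begin{proof}
Let $e$ lie in $(z_1,z_2)$. We first show that $e$ is not inside the triangle
$z_1fz_2$. Suppose it is. Then $f$, like $e$, sees $z_0z_1$, $z_1z_2$ and
$z_2z_3$, so $z_1$ lies inside the triangle $z_0fz_2$. It follows that the
quadrilateral $z_0z_1ef$ has the diagonal $z_1f$, with convex angles at both of
its ends. It is a 4-hole, since only $e$ and $f$ see $z_0z_1$. Likewise
$z_3z_2ef$ is a 4-hole. Together with $R_0$ and $R_3$, this makes $K$ a cross
with $W=xz_1ez_2$ and $(v_1,\ldots,v_4)=(z_4,z_0,f,z_3)$, a contradiction.

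Now let $f$ lie in $(z_1,z_2)$ or in $(z_2,z_3)$, and put $z=z_2$ or $z=z_3$,
respectively. If $x,z_1,e,f,z$ are not in convex position, then by symmetry $e$
lies in the convex hull of the other four points. Being in $(z_1,z_2)$ and
outside the rim, $e$ then lies in the triangle $z_1fz_2$, which we have
excluded. So the five points form a convex pentagon. It is not empty, and hence
$z=z_3$ and the pentagon contains exactly $z_2$.
\end{proof}

For a point $y$ outside the convex hull of a set, write $p<_yp'$ if $p$ lies to
the left of the directed line from $p'$ to~$y$. This is a linear order on the
set, and its first and last points are extremal. After a projective
transformation we may think of $y$ as lying vertically above the set at
infinity. Then $<_y$ is the order from left to right, and $y$ sees exactly the
upper edges of each convex polygon. From now on, the 4-hole $W$ of a cross is
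labelled clockwise.

\begin{lemma}\label{lem:beam}
If $K$ is a cross and $y\notin\conv(K)$, then $v_iw_iw_{i+1}v_{i+1}y$ is a
5-hole of $K\cup\{y\}$ for some~$i$.
\end{lemma}

\begin{proof}
Each $w_i$ lies in the triangle $w_{i-1}v_iw_{i+1}$. Hence $v_i<_yw_i$ at the
first vertex of $W$, and $w_i<_yv_i$ at the last one. So some upper edge of $W$
satisfies $v_i<_yw_i<_yw_{i+1}<_yv_{i+1}$. Then $y$ sees only the edge
$v_iv_{i+1}$ of $Q_i$, and the triangle $v_iyv_{i+1}$ is empty by (O1).
\end{proof}

\section{Rotating a Halfplane}\label{sec:rotate}

In this section $S$ has at least 15 points and all its 8-sets are free. We fix
an extremal point $q$ of $S$ and a line $\ell$ through $q$, directed into
$\conv(S)$, that meets no other point of $S$ and has at least seven points on
each side.

For a direction $d$, take the eight points of $S$ with the smallest scalar
product with~$d$. As $d$ turns counterclockwise, we obtain a sequence of
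8-sets. The successor of an 8-set $K$ has the form
\[
 K^+=(K\setminus\{u\})\cup\{y\}.
\]
Here $K\cup\{y\}$ is a 9-set, and $uy$ is an edge of its convex hull, with $y$
following $u$ clockwise. Reflecting the plane reverses the sequence, so every
statement about successors has a mirror version about predecessors.

Consider the interval of directions in which $q$ is among the eight points. Let
$L(K)$ be the number of points of $K$ to the left of $\ell$. Over this interval
$L$ goes from 7 to 0, changing by at most one in each step. Thus there is a
stretch of consecutive 8-sets that starts with $L=5$, ends with $L=2$, and has
$2\le L\le5$ throughout. We fix such a stretch and call its members
\emph{central}. A central set, its successor and its predecessor each contain
$q$ and have points on both sides of~$\ell$.

A \emph{tripod} is a central set containing a wheel whose outer points lie in
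distinct non-adjacent sectors, where one of the outer points is~$q$.

\subsection{Finding a Cross or a Tripod}

\begin{lemma}\label{lem:exists}
Some central set is a cross or a tripod.
\end{lemma}

\begin{proof}
Suppose not. The first central set contains a wheel by
Lemma~\ref{lem:classify}. Passing to the partner if $q$ is an outer point, we
obtain a wheel with $q$ on its rim. Let $\lambda$ be the number of its six
points that lie to the left of $\ell$. We show that every central set has a
wheel with $q$ on its rim and with the same~$\lambda$. Then
$\lambda\le L\le\lambda+2$ throughout, although $L$ takes the values 5 and~2.

Let $K$ and $K^+$ be central, and let $P$ be such a wheel in $K$. If
$u\notin P$, then $P$ is a wheel in~$K^+$. So let $u\in P$. Then the rim
contains the two extremal points $q$ and $u$. By (O4) and
Lemma~\ref{lem:partner}, we can label it so that $q=z_0$, $u=z_4$, and the
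outer points $e,f$ lie in $(z_1,z_2)$ and $(z_2,z_3)$. The point $e$ sees
$z_0z_1$ and $z_0$ is extremal, so $e$ does not see $z_4z_0$. Similarly, $f$
does not. Hence $qu$ is an edge of $\conv(K)$.

The partner $P'$ of $P$ has hub $z_2$. Its outer point $q$ lies in the sector
$(z_1,x)$, and $u$ lies in $(x,z_3)$. Now $P'$ is also a wheel in $K^+$, with
outer points $q$ and $y$. Since $K^+$ is neither a cross nor a tripod, $y$ lies
in $(e,z_1)$ or in $(x,z_3)$. In the first case $u,q,y$ all see the edge $xz_1$
of $P'$, by (O4), so $q$ lies in the convex angle $uz_2y$. As $uy$ is a hull
edge of $K\cup\{y\}$, the extremal point $q$ would lie in the triangle $uz_2y$,
which is impossible.

Thus $y$ lies in $(x,z_3)$, and the partner of $P'$ in $K^+$ is $P$ with $u$
replaced by~$y$. As above, $qy$ is an edge of $\conv(K^+)$. The two rims have
the same orientation, so $u$ and $y$ are both the clockwise or both the
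counterclockwise hull neighbour of~$q$. Since $K$ and $K^+$ each have points on
both sides of $\ell$, the points $u$ and $y$ lie on the same side. Hence
$\lambda$ is unchanged.
\end{proof}

\subsection{The Successor of a Tripod}

Label the wheel of a tripod so that $q$ lies in $(z_3,z_4)$ and the other outer
point $e$ lies in $(z_1,z_2)$. By (O4), the convex hull is the triangle
$qz_0e$. We call the tripod \emph{positive} if $q,z_0,e$ is the clockwise
order. If there is a tripod, then after a possible reflection there is a
positive one.

\begin{lemma}\label{lem:tripod}
Let $K$ be the last positive tripod, and let $y$ be the new point of~$K^+$.
Then $eyqz_3z_2$ or $z_0yz_1xz_4$ is a 5-hole of $K\cup\{y\}$.
\end{lemma}

\begin{proof}
The point $u$ that leaves is $e$ or $z_0$.

Let $u=e$. The convex hull of $K\cup\{y\}$ is $z_0eyq$, so $y$ lies in
$(z_1,z_2)$, $(z_2,z_3)$ or $(z_3,z_4)$. Like $e$, it lies to the right of
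$\ell$, so $L(K^+)=L(K)$. We may take the stretch of central sets to be maximal,
and then $K^+$ is central. In the first sector, $y$ would make $K^+$ a later
positive tripod. In the third, (O2) would give a 5-hole in $K^+$. So $y$ lies
in the second, and $eyqz_3z_2$ is a 5-hole by (O3).

Let $u=z_0$. If $y$ lies in the convex angle $z_4xz_1$, then $z_0yz_1xz_4$ is a
5-hole by (O2). Suppose it does not. Then (O1), applied to $R_2$ and $R_3$ in
$K^+$, shows that $y$ sees the rim edge $z_2z_3$. Consider the 4-hole
$eqz_3z_2$. The point $y$ does not see its edge $z_3z_2$, and does not see both
of its edges at the extremal point~$q$. By (O1), $y$ sees $z_2e$ and $eq$, so
$e$ lies in the triangle $yz_2q$. The line $xz_2$ separates $e$ from $q$, and
therefore also $y$ from $q$. Hence $y$ lies in $(z_1,z_2)$. But then $y$ sees
only the edge $z_1e$ of the 4-hole $xz_1ez_2$, contradicting (O1) in~$K^+$.
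\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:partition}(a)]
Every 8-set lies in a 9-set, so we may assume that all 8-sets are free. By
Lemmas~\ref{lem:beam}, \ref{lem:exists} and~\ref{lem:tripod}, one of the 9-sets
$K\cup K^+$ contains a 5-hole.
\end{proof}

\section{Constructing the Partition}\label{sec:partition}

We now prove Theorem~\ref{thm:partition}(b). Assume for a contradiction that
$|S|\ge91$ and that $S$ has none of the four partitions. In particular, all
8-sets are free. A halfplane is \emph{light} if it contains at most 16 points
of $S$, and \emph{heavy} otherwise. An edge of a convex polygon is light or
heavy if its outer side is.

We choose a point $\beta$ that lies on no line spanned by $S$, such that
\begin{equation}\label{eq:deep}
 \text{every halfplane containing $\beta$ contains at least 30 points of $S$.}
\end{equation}
Indeed, the centerpoint theorem~\cite[Section~1.4]{Matousek} gives a point $c$
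such that each closed halfplane containing $c$ contains at least
$\lceil|S|/3\rceil\ge31$ points. Take a generic $\beta$ very close to $c$. An
open side of a spanned line that contains $\beta$ has at least 30 points: if
$c$ lies on the line, a slight turn about $c$ removes one of the two spanning
points from the closed side. This implies \eqref{eq:deep}, since a halfplane
violating it would leave $\beta$ on the outer side of a hull edge of the
remaining points.

In particular, $\beta$ sees no light edge and lies outside the convex hull of
every 9-set. We write $<$ for $<_\beta$, and we apply Section~\ref{sec:rotate}
with $\ell=q\beta$. Then
\begin{equation}\label{eq:middle}
 \begin{gathered}
 \text{$q$ is neither first nor last with respect to $<$}\\
 \text{in a central set, its successor or its predecessor.}
 \end{gathered}
\end{equation}

\subsection{Two Ways to Cut}

\begin{lemma}\label{lem:five}
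Let $X$ be a 5-hole in a 9-set $N$, and let $H$ be an open halfplane disjoint
from $X$. If $|H\cap N|\ge2$, then $H$ is light. If $|H\cap N|\ge3$, then
$|H\cap S|\le9$.
\end{lemma}

\begin{proof}
Let $r=|H\cap N|$, and suppose $|H\cap S|\ge a\ge10$. Take a generic line that
separates $N$ from $S\setminus N$, and let $o$ be its intersection with the
boundary of~$H$. Sweep $H$ with a ray from $o$, starting on the side of $N$,
and let $A$ be the first $a$ points met. Then $H\cap N\subseteq A$. The sets
$A$, $N\setminus H$ and $S\setminus(A\cup N)$ lie in three disjoint convex
angles at $o$, so they form an $(a,9-r)$-partition. Both claims follow, since
$S$ has no $(17,7)$- and no $(10,6)$-partition.
\end{proof}

The second cut completes a 4-hole by a point that may lie far away. Let
$C=c_1c_2c_3c_4$ be a 4-hole in an 8-set $K$. Let $H$ be an open halfplane that
is disjoint from $C$ and has $c_1$ on its boundary. Unless stated otherwise,
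$H$ is the outer side of $c_4c_1$. A point of $K\setminus C$ is \emph{lost} if
it neither sees $c_4c_1$ nor lies in~$H$. We say that $c_1c_2c_3c_4$ is
\emph{open} if $c_4c_1$ is the only edge of $C$ that $\beta$ sees.

\begin{lemma}\label{lem:four}
Let $\omega$ be the number of lost points. Suppose that at most $a$ points of
$S$ see $c_1c_2$, that $|H\cap S|\ge a$, and that one of the following holds:
\begin{enumerate}
\item[(i)] more than $a$ points of $S$ see $c_4c_1$ but not $c_3c_4$;
\item[(ii)] $C$ is open and $a+\omega\le27$.
\end{enumerate}
Then $S$ has an $(a,5+\omega)$-partition.
\end{lemma}

\begin{proof}
Turn the outer side of $c_1c_2$ about $c_1$ into $H$, keeping it disjoint
from~$C$. At some moment we have an open halfplane $G$ with exactly $a$ points.
Put $A=S\cap G$ and $T=S\setminus A$. The halfplane $G$ contains every point
that sees both edges at $c_1$, and every point of $H$ that does not see
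$c_4c_1$. Hence a point of $(K\cap T)\setminus C$ that does not see $c_4c_1$ is
lost.

We claim that some point of $T$ sees $c_4c_1$ but not $c_3c_4$. This is clear
in case~(i). In case~(ii), \eqref{eq:deep} shows that $\beta\notin G$ and that
at least $30-a\ge\omega+3$ points of $T$ lie strictly on the inner side of
$c_3c_4$. Let $p$ be one of them that does not see $c_4c_1$. The segment
$p\beta$ meets the line $c_4c_1$ outside $G$ and on the inner side of $c_3c_4$,
that is, within the edge $c_4c_1$. The halfplane that cuts off $K$ contains
this edge but not $\beta$, so it contains $p$. Thus $p$ is $c_1$, $c_2$ or a
lost point. There are only $\omega+2$ such points, and the claim follows.

Among the points of $T$ that see $c_4c_1$, let $z$ minimize the angle
$c_1c_4z$. By the claim, $z$ does not see $c_3c_4$. As $z\notin G$, it does not
see $c_1c_2$. The triangle $c_1zc_4$ is empty by minimality. So $C\cup\{z\}$ is
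a 5-hole, and $z\notin K$ because $K$ is free.

Let $M$ consist of the points of $T$ on the closed side of the line $c_4z$ that
contains $c_1$, and put $B=T\setminus M$. The sets $A,M,B$ have pairwise
disjoint convex hulls. A point $p\in M\setminus\{z\}$ does not see $c_4c_1$, by
the choice of $z$. As before, the segment $pz$ meets the edge $c_4c_1$, which
forces $p\in K$. So $p$ belongs to $C$ or is lost, and $|M|\le5+\omega$.
\end{proof}

Taking $a=17$ in case~(ii), we obtain the form that we use most often:
\begin{equation}\label{eq:lost}
 \begin{gathered}
 \text{if $c_1c_2c_3c_4$ is open, $c_1c_2$ is light and $H$ is heavy,}\\
 \text{then at least three points are lost.}
 \end{gathered}
\end{equation}
For an open 4-hole, the default choice of $H$ is heavy by \eqref{eq:deep}.

\subsection{Excluding Tripods}

\begin{lemma}\label{lem:notripod}
There is no tripod.
\end{lemma}

\begin{proof}
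Otherwise take $K$ and $y$ as in Lemma~\ref{lem:tripod}. The ray $q\beta$
passes between $z_0$ and $e$, so $\beta$ sees only the edge $z_0e$ of the
triangle $qz_0e$.

Suppose that $eyqz_3z_2$ is a 5-hole. Its edges $ez_2$ and $z_2z_3$ are seen by
$x$ and $z_1$, and its edge $z_3q$ is seen by $x$ and $z_4$. By
Lemma~\ref{lem:five} these three edges are light. So $\beta$ sees the fourth
edge $eq$ of $eqz_3z_2$, a contradiction.

Hence $z_0yz_1xz_4$ is a 5-hole. Its edge $xz_4$ is seen by $z_2,z_3$, and its
edge $z_1x$ is seen by $z_2,z_3,e$. By Lemma~\ref{lem:five} both edges are
light, and
\begin{equation}\label{eq:nine}
 \text{at most 9 points lie on the side of the line $xz_1$ that contains $z_2$.}
\end{equation}
The lines $z_0z_4$ and $z_0x$ separate $q$ from $e$. As $\beta$ sees only the
edge $z_0e$ of the triangle, it lies on the side of $e$ of both lines. In
particular, $\beta$ does not see the rim edge $z_4z_0$, and so $z_1xz_4z_0$ is
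open.

The rim edge $z_1z_2$ is light. Otherwise let $H$ be its outer side, turned
slightly about $z_1$ so as to contain $z_2$. Since $e$ sees $z_0z_1$, only
$z_3$ and $q$ can be lost for $z_1xz_4z_0$, contrary to \eqref{eq:lost}.

Let $s$ be the number of points of $S$ on the open side of the line $xz_3$ that
contains~$z_1$.

If $s\ge27$, consider $c_1c_2c_3c_4=z_1z_2z_3x$. None of the $s$ points sees
$z_3x$. Those that do not see $xz_1$ are $z_1$ and at most eight others,
because $z_3$ is counted in \eqref{eq:nine}. So at least 18 of them see $xz_1$.
The points $z_0,z_4$ see $xz_1$, so at most two points are lost.
Lemma~\ref{lem:four}(i) gives a $(17,7)$-partition.

If $s\le26$, consider $c_1c_2c_3c_4=xz_3z_4z_0$. Exactly $s$ points see $xz_3$,
so $\beta$ does not. It sees $z_0x$ but not $z_4z_0$, and hence this 4-hole is
open. The points $z_1,z_2,e$ see $z_0x$, so only $q$ is lost.
Lemma~\ref{lem:four}(ii) gives a $(26,6)$-partition.

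Both cases contradict our assumption on $S$.
\end{proof}

\subsection{Excluding Crosses}

\begin{lemma}\label{lem:nocross}
No central set is a cross.
\end{lemma}

\begin{proof}
Suppose that $K$ is a central cross, with successor
$K^+=(K\setminus\{u\})\cup\{y\}$.

\paragraph{(1) The hole through $y$.}
By Lemma~\ref{lem:beam} we may assume that $X=v_1w_1w_2v_2y$ is a 5-hole. It
contains $u$, since $K^+$ is free. As $y$ follows $u$ clockwise, $u=v_1$. The
edges $v_1w_1$, $w_1w_2$, $w_2v_2$ of $X$ are seen by the pairs $\{w_4,v_4\}$,
$\{w_3,w_4\}$, $\{w_3,v_3\}$, respectively. By Lemma~\ref{lem:five} they are
light. Therefore $Q_1$ is open and
\[
 v_1<w_1<w_2<v_2.
\]

\paragraph{(2) The point $y$ does not see the edge $w_4w_1$ of $W$.}
Suppose it does. Then $y$ sees the edge $w_1v_1$ of $Q_4$ but not its edge
$w_4w_1$. Nor does it see $v_1v_4$, because $v_1$ is extremal in $K\cup\{y\}$.
So $v_4w_4w_1yv_1$ is a convex pentagon, and it is a 5-hole by (O1). It follows
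that $K^+$ is a cross with $y$ in place of $v_1$.

The situation is now symmetric under a reflection that exchanges $K$ with
$K^+$, $v_1$ with $y$, and the indices 2 and~4; this step does not use
centrality. In particular, the edge $w_1w_4$ of $Q_4$ is light and
$v_4<w_4<w_1$. By this symmetry we may also assume $w_3<w_1$.

Around $v_1$, the points $v_4,w_4,w_1,y$ appear in this order within an angle
less than~$\pi$. Take the side of the line $v_1w_4$ that contains $v_4$, and
turn it slightly about $v_1$ so as to contain $w_4$. It is disjoint from $X$,
and hence light by Lemma~\ref{lem:five}. So $\beta$ lies on the same side of
the line $v_1w_4$ as $w_1$, which gives $v_1<w_4$.

Assume first that $v_1$ does not see the edge $w_3w_4$ of $W$. Then $w_4<w_3$.
Otherwise $w_3w_4$ and $w_4w_1$ would both be upper edges of $W$, and $v_1$,
which lies left of $w_4$ and above the line $w_4w_1$, would see both. Thus
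$v_1<w_4<w_3<w_1$, and $v_1w_4w_3w_1$ is an open 4-hole with the light edge
$v_1w_4$. Since $w_2$ and $v_2$ see $w_1v_1$, this contradicts
\eqref{eq:lost}.

So $v_1$ sees the edge $w_3w_4$ of $W$. It also sees the edge $w_4v_4$ of
$Q_3$, and hence $v_4v_3$ by (O1). Thus $v_4$ lies in the triangle $v_1w_4v_3$.
If $v_4<v_1$, then $v_3<v_4$. The open halfplane to the left of the line
$v_1\beta$ is then heavy, is disjoint from $X$, and contains $v_3$ and $v_4$,
contrary to Lemma~\ref{lem:five}. If $v_1<v_4$, then $w_1w_4v_4v_1$ is an open
4-hole with the light edge $w_1w_4$. Again $w_2$ and $v_2$ see $v_1w_1$,
contrary to \eqref{eq:lost}.

\paragraph{(3) The point $\beta$ does not see the edge $w_4w_1$ of $W$.}
By step~(2) and (O1) in $K^+$, the point $y$ sees the edge $w_2w_3$ of $W$. It
also sees the edge $w_2v_2$ of $Q_2$, and hence $v_2v_3$ by (O1). So $v_2$ lies
in the triangle $yw_2v_3$. As $q$ is extremal in both $K$ and $K^+$, we obtain
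\begin{equation}\label{eq:q}
 q\in\{v_3,v_4\}.
\end{equation}
Next we show:
\begin{equation}\label{eq:heavy}
 \text{if the edge $w_4w_1$ of $W$ is heavy, then $y<v_2<v_3$.}
\end{equation}
Suppose that $v_2<y$. Then $w_1w_2v_2y$ is an open 4-hole of $K^+$ with the
light edge $w_1w_2$. Let $H$ be the outer side of the edge $w_4w_1$ of $W$,
turned slightly about $w_1$ so as to contain $w_4$. By step~(2), $H$ is
disjoint from this 4-hole. It is heavy and contains $w_4$ and $v_4$, contrary
to \eqref{eq:lost}. So $y<v_2$. Since also $w_2<v_2$, the triangle $yw_2v_3$
gives $v_2<v_3$. This proves \eqref{eq:heavy}.

Now suppose that $\beta$ sees $w_4w_1$. Then this edge is heavy and $w_4<w_1$.
The point $y$ sees $w_1w_2$ but not $w_4w_1$, so \eqref{eq:heavy} yields
$w_4<w_1<y<v_2$. The extremal points of $K^+$ are among $w_1,y,v_3,v_4$. Hence
its first and last points are $v_3$ and $v_4$ in some order, which contradicts
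\eqref{eq:middle} and \eqref{eq:q}.

\paragraph{(4) The predecessor.}
The mirror versions of steps (1)--(3) apply to the predecessor of $K$, with
some $Q_j$ in place of~$Q_1$. The quadrilaterals $Q_2$ and $Q_4$ are not open,
because $\beta$ lies on the side of $Q_1$ of the lines $w_2v_2$ and $w_1v_1$.
The mirror version of \eqref{eq:q} says $q\notin Q_j$, so $j\ne3$. Hence $j=1$,
and $\beta$ does not see the edge $w_2w_3$ of $W$ either.

Thus $\beta$ sees only the edge $w_1w_2$ of $W$, and $v_1,v_2$ see this edge
too. By \eqref{eq:lost}, applied to $w_1w_4w_3w_2$ and to $w_2w_3w_4w_1$, both
$w_4w_1$ and $w_2w_3$ are heavy. Now \eqref{eq:heavy} and its mirror version
give $v_4<v_1<v_2<v_3$. So $v_4$ is first and $v_3$ is last in $K$, which again
contradicts \eqref{eq:middle} and \eqref{eq:q}.
\end{proof}

Lemmas~\ref{lem:notripod} and~\ref{lem:nocross} contradict
Lemma~\ref{lem:exists}. This completes the proof of
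Theorem~\ref{thm:partition}(b).

\section{Final Remarks}\label{sec:final}

\paragraph{Computer Assistance:}
The only computer-assisted ingredient of Theorem~\ref{thm:main} is Scheucher's
equality~\eqref{eq:17}. Theorem~\ref{thm:partition} does not depend on it.

\paragraph{Eight Points in a Halfplane:}
In Theorem~\ref{thm:partition}(a), 9-sets cannot be replaced by 8-sets. The set
of 16 points without two disjoint 5-holes from~\cite{HU08}, with the
coordinates given in~\cite{Scheucher}, is centrally symmetric. Each of its
8-sets is therefore congruent to its complement, and so contains no 5-hole.

\paragraph{The Additive Constant:}
The term $+5$ in Theorem~\ref{thm:main} comes from sets with fewer than 91
points, for which we only use strips. We do not know whether $h(5;t)\le8t+1$
holds for all $t\ge2$. The first open case is $h(5,5,5)\le25$.

\paragraph{The Rate:}
By subadditivity, $F_5(n)/n$ converges. Its limit is now known to lie between
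$1/8$ and $1/6$, and determining it remains open.

\end{document}
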